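\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\cst}{C$^*$}

\begin{document}
\begin{center}
{\Large\bf Amenable group von Neumann algebras\\[0.4ex] without an amenable radical}
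\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}\noindent
We construct compactly generated, unimodular, locally compact groups with
trivial amenable radical whose regular representation is of type I, although
they map onto a non-abelian free group. They have no cocompact amenable
subgroup and their reduced \cst-algebra is not nuclear. These groups are wreath
products over the oriented edges of a regular tree, and we determine exactly
when such a wreath product has an amenable von Neumann algebra: this happens if
and only if an associated Bernoulli percolation has no infinite cluster. We
also realize the hyperfinite II$_\infty$ factor as the von Neumann algebra of a
group with trivial amenable radical.
\end{abstract}

\section{Introduction}

Which locally compact groups $G$ have an amenable von Neumann algebra $L(G)$?
Among discrete groups, and more generally among inner amenable groups, only the
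amenable ones do \cite{LP}. At the other extreme, $L(G)$ is amenable whenever
$G$ is connected \cite{Con} or of type I. No group theoretic characterization
is known in general, see the introduction of \cite{HM}.

One difficulty has been understood since the work of Mackey \cite{Mac}: an
abelian normal subgroup can hide a quotient from the regular representation.
The group $M_2(\R) \rtimes \operatorname{SL}_2(\Z)$, for instance, has a type I
von Neumann algebra, because $\operatorname{SL}_2(\Z)$ acts freely and properly
on the conull set of invertible matrices. Its reduced \cst-algebra has
$C^*_r(\operatorname{SL}_2(\Z))$ as a quotient and is not nuclear. To exclude
this phenomenon, one assumes that the \emph{amenable radical} of $G$, its
largest amenable closed normal subgroup, is trivial.

The known results then suggest a rigid picture. Caprace, Kalantar and Monod
\cite{CKM} conjectured that every type I group has a cocompact amenable
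subgroup. Following \cite{HR} and \cite{CKM}, Houdayer and Morando
\cite[Theorem~B]{HM} recently settled the case of a closed, non-amenable group
$G$ of automorphisms of a locally finite tree, acting minimally. For such a
group, $L(G)$ is amenable if and only if $L(G)$ is of type I, if and only if
$G$ is of type I, if and only if $G$ is $2$-transitive on the boundary. The
stabilizer of an end is then a cocompact amenable subgroup.

This raises the following question. Let $G$ be compactly generated, with
trivial amenable radical, and suppose that $L(G)$ is amenable, or even of type
I. Must $G$ be of type I? Must it at least have a cocompact amenable subgroup,
or a nuclear reduced \cst-algebra?

We show that all three conclusions can fail. Take one copy of $\PGL_2(\Q_p)$
for each oriented edge of the Cayley tree of the free group $\F_2$. Form the
restricted product $N$ of these copies, relative to $\PGL_2(\Z_p)$ on the edges
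that point towards the origin, and to the normalizer of an Iwahori subgroup on
the other edges. The group $G = N \rtimes \F_2$ is compactly generated and
unimodular, and its amenable radical is trivial. We prove that
$$L(G) \;\text{ is of type I if } p \geq 5, \qquad\text{while}\qquad
L(G) \;\text{ is not amenable if } p = 2,3 \; .$$
The threshold is that of Bernoulli percolation with parameter $2/(p+1)$ on the
tree. It does not move when $\F_2$ is replaced by the full automorphism group
of the tree, although $G$ then acquires a cocompact amenable subgroup. The
existence of such a subgroup is therefore neither necessary nor sufficient for
the amenability of $L(G)$.

We have not seen the question above stated in print in this form, and its
answer does not solve the general characterization problem. We obtain an exact
criterion only for our wreath products over regular trees.

\medskip Several ingredients come from earlier work. Regular representations
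of restricted products were studied by Blackadar \cite{Bla}. Baaj, Skandalis
and Vaes \cite[Section~4]{BSV} used the Borel--Cantelli lemma in a restricted
product to obtain a type I von Neumann algebra from a \cst-algebra that is not
of type I, and Proposition~\ref{prop.typeI} uses it for the same purpose. Our
groups are a variant, with two compact open subgroups, of the locally compact
wreath products of Cornulier \cite{Cor}. On the center of $L(N)$, they produce
actions akin to nonsingular Bernoulli actions. Dissipativity criteria for the
latter are due to Vaes and Wahl \cite{VW}, and phase transitions for Gaussian
and Bernoulli actions of groups acting on trees were found in \cite{AIM} and
\cite{Ber}. Our proof of non-amenability is a mass transport argument of the
kind used for random trees in \cite{AL,BLPS}.

\medskip Section~\ref{sec.prelim} fixes notation and introduces the building
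blocks. In Section~\ref{sec.wreath}, we define the wreath products over an
arbitrary space with walls and prove the main result,
Theorem~\ref{thm.main}. The $p$-adic examples are worked out in
Section~\ref{sec.examples}. In Section~\ref{sec.remarks}, a related
construction gives a group with trivial amenable radical whose von Neumann
algebra is an amenable factor.

\section{Preliminaries} \label{sec.prelim}

Locally compact (l.c.) groups are always second countable, and the neutral
element is written $1$. We write $\cZ(M)$ for the center of a von Neumann
algebra $M$, and $\sim$, $\precsim$ for the Murray--von Neumann comparison of
projections.

\subsection{Group von Neumann algebras} \label{subsec.vna}

A von Neumann algebra $M \subset B(\cH)$ is \emph{amenable} if there is a
conditional expectation of $B(\cH)$ onto $M$, not necessarily normal. Type I
algebras are amenable, and so is the von Neumann algebra generated by any
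representation of a nuclear \cst-algebra.

Let $\la$ be the left regular representation of a l.c.\ group $G$, so that
$L(G) = \la(G)''$. For a closed subgroup $N$, we identify $L(N)$ with
$\la(N)''$. For a compact subgroup $K$, we denote by $e_K = \int_K \la(k) \, dk$
the averaging projection. If $G$ is unimodular, with Haar measure $\mu$ and
Plancherel trace $\tau$, and if $K$ is open, then $\tau(e_K) = \mu(K)^{-1}$.
The pair $(G,K)$ is a \emph{Gelfand pair} when $e_K L(G) e_K$ is abelian.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $(f_i)$ is a family of projections in $M$ with supremum $1$ and
every $f_i M f_i$ is of type I, then $M$ is of type I.
\item[(F2)] The range of a faithful normal conditional expectation on a type I
algebra is of type I \cite{Tom}. In particular, if a compact group $K$ acts on
a type I algebra $M$, then $M \rtimes K \cong (M \ot B(L^2(K)))^K$ is of type I.
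\item[(F3)] An element of $L(G)$ whose support, in the sense of Eymard, is
contained in a closed subgroup $N$ belongs to $L(N)$ \cite{TT}.
\end{enumerate}

\subsection{Restricted products} \label{subsec.restricted}

Let $S$ be a unimodular l.c.\ group, $X$ a countable set and $(K_x)_{x \in X}$
a family of compact open subgroups of $S$. The \emph{restricted product} $N$
consists of the families $(s_x) \in S^X$ with $s_x \in K_x$ for all but
finitely many $x$. It is a unimodular l.c.\ group in which $\prod_x K_x$ is
compact and open. It does not change when finitely many $K_x$ are modified. We
denote by $S_x \subset N$ the copy of $S$ in position $x$.

For a finite set $F \subset X$, we have $N = S^F \times N^F$, where $N^F$ is
the restricted product over $X \setminus F$. Accordingly,
\begin{equation} \label{eq.split}
L(N) = L(S)^{\ot F} \ot L(N^F) \; ,
\end{equation}
and the Plancherel trace is a tensor product of Plancherel traces. Let $q_F \in
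L(N^F)$ be the averaging projection of $K^F = \prod_{x \notin F} K_x$. Every
neighborhood of $1$ contains some $K^F$, so that $q_F$ increases to $1$ as $F$
increases to $X$.

\begin{lemma} \label{lem.radical}
Suppose that $S \neq \{1\}$ has trivial amenable radical. Let a l.c.\ group $H$
act continuously on $N$ by permuting the coordinates, the action on $X$ being
faithful. Then $N \rtimes H$ has trivial amenable radical.
\end{lemma}
\begin{proof}
Let $R$ be an amenable closed normal subgroup. Each $R \cap S_x$ is trivial.
The normal subgroups $R \cap N$ and $S_x$ of $N$ therefore commute. Since $S$
has trivial center, $R \cap N$ is trivial, and so $R$ commutes with $N$. If $nh
\in R$ with $n \in N$ and $h \in H$, it follows that $S_{hx} = S_x$ for all
$x$. Hence $h = 1$ and $R = R \cap N = \{1\}$.
\end{proof}

\subsection{Spherical triples}

\begin{definition}
A \emph{spherical triple} $(S,U,V)$ consists of a unimodular l.c.\ group $S$
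and two compact open subgroups $U,V$ such that
\begin{itemize}
\item $L(S)$ is of type I,
\item $(S,U)$ and $(S,V)$ are Gelfand pairs,
\item $e_U \precsim e_V$ in $L(S)$ and $\mu(V) < \mu(U)$.
\end{itemize}
The number $\te = \mu(V)/\mu(U) \in (0,1)$ is called the \emph{ratio} of the
triple.
\end{definition}

Let $z$ be the central support of $e_U$ in $L(S)$. Take a projection $f \leq
e_V$ equivalent to $e_U$. Its central support is $z$. As $e_V$ is an abelian
projection, this forces $f = z e_V$. Consequently,
\begin{equation} \label{eq.triple}
z e_U = e_U \; , \qquad z e_V \sim e_U \; , \qquad
\tau(z e_V) = \te \, \tau(e_V) \; .
\end{equation}

\section{Wreath products over spaces with walls} \label{sec.wreath}

\begin{definition}
A \emph{space with walls} is a countable set $\cV$ together with a set $X$ of
non-empty proper subsets of $\cV$, called \emph{half-spaces}, such that $X$ is
stable under the complement $x \mapsto \bar{x}$ and
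$$d(v,w) = \# \{ x \in X \mid w \in x, \; v \notin x \}$$
is finite for all $v,w \in \cV$.
\end{definition}

The basic example is the vertex set of a tree, with the half-trees obtained by
deleting an edge. Half-trees correspond to oriented edges and $d$ is the usual
distance.

In this section, we fix a spherical triple $(S,U,V)$ of ratio $\te$, a space
with walls $(\cV,X)$ and a base point $o \in \cV$. We also fix a l.c.\ group
$H$ acting on $\cV$, preserving $X$, with compact open stabilizers $H_v$.

The set $X$ is countable and every $x \in X$ has an open stabilizer. Indeed,
take $w \in x$ and $v \notin x$. The finitely many half-spaces that contain $w$
and not $v$ are distinguished by their intersections with some finite set
containing $v$ and $w$, and the pointwise stabilizer of that set fixes $x$.

For $x \in X$ and $v \in \cV$, put
$$K_{x,v} = \begin{cases} U & \text{if } v \in x \; , \\
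V & \text{if } v \notin x \; , \end{cases}
\qquad\text{and}\qquad K_v = \prod_{x \in X} K_{x,v} \; .$$
Let $N$ be the restricted product of copies of $S$ relative to $(K_{x,o})_x$.
One passes from $K_o$ to $K_v$ by changing $d(o,v)$ factors from $V$ to $U$,
and the same number of factors from $U$ to $V$. So, all the $K_v$ are compact
open subgroups of $N$ with the same Haar measure, which we normalize to be $1$.

The formula $(h \cdot s)_x = s_{h^{-1}x}$ defines an action of $H$ by
automorphisms of $N$. It satisfies $h \cdot K_v = K_{hv}$ and thus preserves
the Haar measure. The action is continuous: $H_o$ acts continuously on $K_o$,
and every coset of $K_o$ contains a finitely supported element, whose
stabilizer is open.

\begin{definition}
The \emph{wreath product} of $(S,U,V)$ and $H$ is the l.c.\ group
$G = N \rtimes H$.
\end{definition}

If $H$ is unimodular, so is $G$. The group $G$ is generated by $K_o$, $H$ and
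one subgroup $S_x$ for each orbit of $H$ on $X$. It is therefore compactly
generated as soon as $S$ and $H$ are compactly generated and $X$ has finitely
many orbits.

We first observe that the reduced \cst-algebra of $G$ always detects the
quotient $H$, whatever the value of $\te$.

\begin{proposition} \label{prop.cstar}
There is a representation of $C^*_r(G)$ that generates a von Neumann algebra of
the form $B(\cH) \ot L(H)$. In particular, if $H$ is discrete and non-amenable,
then $C^*_r(G)$ is not nuclear and $G$ is not of type I.
\end{proposition}
\begin{proof}
Since $e_U e_V \neq 0$, there is an irreducible representation $\sigma$ of
$C^*_r(S)$ with $\sigma(e_U e_V) \neq 0$. Choose unit vectors $\xi_U,\xi_V \in
\cH_\sigma$ fixed by $U$ and $V$ respectively. Let $\cH$ be the tensor product
of copies of $\cH_\sigma$ indexed by $X$, relative to the reference vectors
$\xi_{K_{x,o}}$. The formula $\pi(s) = \bigotimes_x \sigma(s_x)$ defines an
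irreducible unitary representation of $N$ on $\cH$.

The restriction of $\pi$ to the open subgroup $S^F \times K^F$ is the exterior
tensor product of $\sigma^{\ot F}$ and a representation of a compact group. It
is thus weakly contained in the regular representation. Every compact subset of
$N$ lies in such a subgroup, so $\pi$ is weakly contained in the regular
representation of $N$. By continuity of induction,
$\operatorname{Ind}_N^G \pi$ is a representation of $C^*_r(G)$.

An element of $H$ changes the family of reference vectors in finitely many
positions only. So, $H$ acts on $\cH$ by permuting the tensor factors. This
action is continuous, because a total set of vectors has open stabilizers, and
it extends $\pi$ to a representation $\tilde{\pi}$ of $G$. Then
$\operatorname{Ind}_N^G \pi \cong \tilde{\pi} \ot \la_{G/N}$. The image of $N$
generates $B(\cH) \ot 1$, and hence the image of $G$ generates
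$B(\cH) \ot L(H)$.
\end{proof}

We turn to the von Neumann algebra. Write $M = L(N)$, so that $L(G) = M \rtimes
H$. Let $\tau$ be the Plancherel trace on $M$, which is $H$-invariant, and put
$e_v = e_{K_v}$. Then $\tau(e_v) = 1$ and $\la(h) e_v \la(h)^* = e_{hv}$.

\begin{lemma} \label{lem.M}
The von Neumann algebra $M$ is of type I.
\end{lemma}
\begin{proof}
The algebra $q_F L(N^F) q_F$ is generated by the elements $q_F \la(s) q_F$ with
$s \in N^F$ finitely supported. They commute with each other, because all the
$(S,K_{x,o})$ are Gelfand pairs. By \eqref{eq.split}, $q_F M q_F$ is the tensor
product of $L(S)^{\ot F}$ and an abelian algebra. Now apply (F1).
\end{proof}

Let $z_x \in L(S_x)$ be the copy of the projection $z$ of \eqref{eq.triple}. It
belongs to $\cZ(M)$ and $\la(h) z_x \la(h)^* = z_{hx}$. Put $\Omega =
\{0,1\}^X$, with the action $(h\om)_x = \om_{h^{-1}x}$. Let $E$ be the joint
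spectral measure of the family $(z_x)$. This is the projection valued measure
on $\Omega$ determined by $E(\{\om \mid \om_x = 1\}) = z_x$, and it satisfies
$$\la(nh) E(B) \la(nh)^* = E(hB) \qquad (n \in N, \; h \in H) \; .$$
Consider the probability measure $\PP(B) = \tau(e_o E(B))$. By \eqref{eq.split}
and \eqref{eq.triple}, the coordinates $\om_x$ are independent under $\PP$,
with
\begin{equation} \label{eq.law}
\PP(\om_x = 1) = \begin{cases} 1 & \text{if } o \in x \; , \\
\te & \text{if } o \notin x \; . \end{cases}
\end{equation}

The measure $\PP$ has more null sets than $E$. The difference disappears for
\emph{tail sets}, by which we mean Borel sets that are invariant under changing
finitely many coordinates.

\begin{lemma} \label{lem.tail}
If $B \subset \Omega$ is a tail set with $\PP(B) = 0$, then $E(B) = 0$.
\end{lemma}
\begin{proof}
As $\tau$ is faithful, $E(B) e_o = 0$. Let $F \subset X$ be finite. In the
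decomposition \eqref{eq.split}, we have $E(B) \in 1 \ot L(N^F)$, while $e_o$ is
the tensor product of a non-zero projection and $q_F$. Hence $E(B) q_F = 0$.
Let $F$ increase to $X$.
\end{proof}

We now show that, for small $\te$, a configuration $\om$ singles out a finite
subset of $\cV$. Define
$$n_v(\om) = \# \{ x \in X \mid v \in x, \; \om_x = 0 \} \; .$$
Call $\om$ \emph{proper} if $n_v(\om) < \infty$ for all $v$ and the set $\{ v
\mid n_v(\om) \leq r \}$ is finite for every integer $r$. We have
$n_{hv}(h\om) = n_v(\om)$, and changing one coordinate of $\om$ changes each
$n_v(\om)$ by at most $1$. The proper configurations therefore form an
$H$-invariant tail set.

\begin{proposition} \label{prop.typeI}
If $\PP$-almost every configuration is proper, then $L(G)$ is of type I. This
hypothesis holds whenever
$$\sum_{v \in \cV} \eta^{d(o,v)} < \infty \qquad\text{for some}\quad
\eta > \te \; .$$
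\end{proposition}
\begin{proof}
For a proper $\om$, let $C(\om)$ be the finite non-empty set on which $v
\mapsto n_v(\om)$ attains its minimum. For each finite non-empty $C \subset
\cV$, put
$$f_C = E\bigl( \{ \om \mid \om \text{ is proper and } C(\om) = C \} \bigr)
\in \cZ(M) \; .$$
These projections are mutually orthogonal, and their sum is $1$ by
Lemma~\ref{lem.tail}. Since $\la(h) f_C \la(h)^* = f_{hC}$, the element $f_C
\la(nh) f_C$ vanishes unless $h$ belongs to the stabilizer $H_C$ of the set
$C$. Therefore
$$f_C \, L(G) \, f_C = f_C \, (M \rtimes H_C) \; .$$
The group $H_C$ is compact. By Lemma~\ref{lem.M} and (F2), this corner is of
type I. By (F1), so is $L(G)$.

Suppose that the series converges. By \eqref{eq.law}, the variable $n_v$ is
binomial with parameters $d = d(o,v)$ and $1-\te$. For a fixed integer
$r \geq 0$, we get
$$\PP(n_v \leq r) \leq (d+1)^r \, \te^{d-r} \leq c_r \, \eta^d \; ,$$
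where $c_r$ does not depend on $v$. By the Borel--Cantelli lemma, almost surely
only finitely many $v$ satisfy $n_v \leq r$.
\end{proof}

On a regular tree, we can locate the transition exactly.

\begin{theorem} \label{thm.main}
Let $T$ be the regular tree of degree $k \geq 3$ and let $H$ be a closed,
unimodular, vertex transitive subgroup of $\Aut(T)$. Let $G$ be the wreath
product of a spherical triple of ratio $\te$ and $H$.
\begin{enumerate}
\item[a)] If $(k-1)\te \leq 1$, then $L(G)$ is of type I.
\item[b)] If $(k-1)\te > 1$, then $L(G)$ is not amenable.
\end{enumerate}
\end{theorem}
\begin{proof}
An edge of $T$ determines two half-trees $x$ and $\bar{x}$. Call it \emph{open}
in $\om$ if $\om_x = \om_{\bar{x}} = 1$, and \emph{closed} otherwise. Exactly
one of the two half-trees contains $o$. By \eqref{eq.law}, the edges are
therefore open independently under $\PP$, each with probability $\te$. Inside a
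half-tree, the open cluster of the root is a Galton--Watson tree with binomial
offspring distribution of mean $(k-1)\te$. It is infinite with positive
probability if and only if $(k-1)\te > 1$.

{\it a)} Almost surely, all open clusters are finite and $n_v$ is the number of
closed edges on the geodesic from $o$ to $v$. As $T$ is locally finite, an
induction on $r$ shows that $\{ v \mid n_v \leq r \}$ is finite.
Proposition~\ref{prop.typeI} applies.

{\it b)} Assume that there is a conditional expectation $\Phi : B(L^2(G)) \to
L(G)$. Let $G$ act on $T$ through $H$. For $x \in X$, let $\chi_x$ be the
operator of multiplication by the indicator function of $\{ g \in G \mid go \in
x \}$. Then $\la(g) \chi_x \la(g)^* = \chi_{gx}$. For adjacent vertices $v,w$,
put
$$m_{v,w} = \Phi(\chi_x) \; , \quad\text{where $x$ is the half-tree containing
$w$ and not $v$} \; .$$
Since $\Phi$ is $L(G)$-bimodular, $\la(g) m_{v,w} \la(g)^* = m_{gv,gw}$. In
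particular, $m_{v,w}$ commutes with $M$. By Lemma~\ref{lem.commutant} below, it
belongs to $\cZ(M)$. All sums over $w$ in this proof run over the $k$ neighbors
of $o$. We have
\begin{equation} \label{eq.m}
m_{v,w} \geq 0 \; , \qquad m_{v,w} + m_{w,v} = 1 \; , \qquad
\sum_w m_{o,w} \leq 1 \; .
\end{equation}

Let $b_{v,w} = b_{w,v} \in \cZ(M)$ be the image under $E$ of the event that the
edge $\{v,w\}$ lies on a bi-infinite geodesic all of whose edges are open.
Define
$$t(v,w) = \tau(e_v \, b_{v,w} \, m_{v,w}) \; .$$
This is an $H$-invariant function on the oriented edges. We claim that
\begin{equation} \label{eq.transport}
\sum_w t(o,w) = \sum_w t(w,o) \qquad\text{and}\qquad
t(v,w) + t(w,v) = \tau(e_v \, b_{v,w}) \; .
\end{equation}

By vertex transitivity, the orbit of an oriented edge $(v,w)$ contains $[H_v :
H_v \cap H_w]$ edges starting at $o$ and $[H_w : H_v \cap H_w]$ edges ending at
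$o$. The conjugate subgroups $H_v$ and $H_w$ of the unimodular group $H$ have
the same Haar measure, so these two numbers agree. This gives the first
equality.

For the second one, let $x$ be the half-tree containing $w$ and not $v$, and
use \eqref{eq.split} with $F = \{x,\bar{x}\}$. There is a projection $q \in
L(N^F)$ such that
$$z_x z_{\bar{x}} \, e_v = z e_V \ot e_U \ot q \qquad\text{and}\qquad
z_x z_{\bar{x}} \, e_w = e_U \ot z e_V \ot q \; .$$
By \eqref{eq.triple}, these two projections are equivalent in $M$. Since
$b_{v,w} \, m_{w,v}$ is central and $b_{v,w} \leq z_x z_{\bar{x}}$, we find that
$t(w,v) = \tau(e_v \, b_{v,w} \, m_{w,v})$. Together with \eqref{eq.m}, this
proves \eqref{eq.transport}.

Let $D(\om)$ be the number of edges at $o$ that lie on an open bi-infinite
geodesic. Each $b_{o,w}$ is dominated by $E(\{D > 0\})$. Using
\eqref{eq.transport} and then \eqref{eq.m}, we obtain
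$$\int D \; d\PP = \sum_w \tau(e_o \, b_{o,w}) = 2 \sum_w t(o,w)
\leq 2 \, \PP(D > 0) \; .$$
The function $D$ never takes the value $1$. It follows that $D \leq 2$ almost
surely. But when $(k-1)\te > 1$, each of the $k$ edges at $o$ begins an
infinite open ray from $o$ with positive probability, and these $k$ events are
independent. So $\PP(D = k) > 0$, which is a contradiction.
\end{proof}

It remains to establish the lemma used in the proof of b).

\begin{lemma} \label{lem.commutant}
In the setting of Theorem~\ref{thm.main}, we have $M' \cap L(G) = \cZ(M)$.
\end{lemma}
\begin{proof}
We first find a set of configurations with trivial stabilizer that has full
measure for $E$. For a half-tree $x$ and $j \geq 0$, let $c_j(x,\om)$ be the
sum of the $\om_{x'}$ over the $(k-1)^j$ half-trees $x' \subset x$ whose root is
at distance $j$ from the root of $x$. Let $\Omega_0$ be the set of all $\om$
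with the following property: for any two disjoint half-trees $x,y$ not
containing $o$, we have $c_j(x,\om) \neq c_j(y,\om)$ for infinitely many $j$.

For fixed $x$ and $y$, the events $c_j(x,\cdot) \neq c_j(y,\cdot)$ are
independent under $\PP$. Conditioning on all coordinates but one, we see that
each has probability at least $\min(\te,1-\te)$. Hence $\PP(\Omega_0) = 1$.
Since $\Omega_0$ is a tail set, Lemma~\ref{lem.tail} gives $E(\Omega_0) = 1$.

An element $h \neq 1$ of $H$ moves some end of $T$. A sufficiently small
half-tree $x$ around this end is disjoint from $hx$, and neither of them
contains $o$. As $c_j(hx,h\om) = c_j(x,\om)$ for all $j$, the element $h$ fixes
no point of $\Omega_0$.

Now let $a \in M' \cap L(G)$ and let $Q \subset H \setminus \{1\}$ be compact
and open. The set $NQ$ is a finite union of cosets of an open subgroup
containing $N$. Its indicator function therefore belongs to the
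Fourier--Stieltjes algebra of $G$. It defines a normal $M$-bimodular map $y
\mapsto y_Q$ on $L(G)$ that fixes $\la(g)$ for $g \in NQ$ and annihilates all
other $\la(g)$. In particular, $a_Q$ commutes with $M$.

Take $\om \in \Omega_0$. The compact set $Q\om$ does not contain $\om$, so that
$\om$ lies in a cylinder set $B$ with $B \cap QB = \emptyset$. For $n \in N$
and $h \in Q$,
$$E(B) \, \la(nh) \, E(B) = E(B \cap hB) \, \la(nh) = 0 \; .$$
By normality, $E(B) a_Q = E(B) a_Q E(B) = 0$. Countably many such cylinder sets
cover $\Omega_0$, and so $a_Q = 0$. The open sets $NQ$ cover $G \setminus N$.
Thus $a$ is supported in $N$, and $a \in M$ by (F3).
\end{proof}

\section{Examples} \label{sec.examples}

Let $p$ be a prime number. The group $S = \PGL_2(\Q_p)$ is compactly generated
and unimodular, and its amenable radical is trivial. It acts transitively on
the vertices and on the oriented edges of its Bruhat--Tits tree, which has
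degree $p+1$. Let $U = \PGL_2(\Z_p)$ be the stabilizer of a vertex $u$, and let
$V$ be the setwise stabilizer of an edge $\{u,u'\}$.

\begin{lemma}
The triple $(S,U,V)$ is spherical, with ratio $2/(p+1)$.
\end{lemma}
\begin{proof}
The group $S$ is of type I \cite{Bern}. Any two vertices, and any two edges,
lie in a common apartment, on which its stabilizer acts as the full infinite
dihedral group. They can thus be exchanged by an element of $S$. This means
that all double cosets of $U$ and of $V$ are symmetric, so that $(S,U)$ and
$(S,V)$ are Gelfand pairs. The subgroup $U \cap V$ has index $p+1$ in $U$ and
index $2$ in $V$, which gives the ratio.

Identify $e_U L^2(S)$ and $e_V L^2(S)$ with the spaces of square summable
functions on the vertices and on the edges. The operator $e_V e_U$ sends a
function $f$ to the function $\{v,v'\} \mapsto (f(v) + f(v'))/2$. If this
vanishes, then $|f|$ is constant and hence zero. So $e_V e_U$ is injective on
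the range of $e_U$, and its polar decomposition yields $e_U \precsim e_V$.
\end{proof}

Let $T$ be the Cayley tree of $\F_2$, which has degree $4$. Denote by $G_p = N
\rtimes \F_2$ and $\tilde{G}_p = N \rtimes \Aut(T)$ the wreath products of the
triple above with $\F_2$ and with $\Aut(T)$.

\begin{proposition} \label{prop.examples}
The groups $G_p$ and $\tilde{G}_p$ are compactly generated, totally
disconnected and unimodular, and they have trivial amenable radical. Moreover:
\begin{itemize}
\item If $p \geq 5$, both $L(G_p)$ and $L(\tilde{G}_p)$ are of type I. If $p =
2$ or $p = 3$, neither of them is amenable.
\item For every $p$, the group $G_p$ is not of type I, it has no cocompact
amenable closed subgroup, and $C^*_r(G_p)$ is not nuclear.
\item For every $p$, the group $\tilde{G}_p$ has a cocompact amenable closed
subgroup.
\end{itemize}
\end{proposition}
\begin{proof}
The groups $\F_2$ and $\Aut(T)$ are compactly generated, unimodular and vertex
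transitive. They act faithfully on the half-trees, with finitely many orbits.
The first assertion follows from Lemma~\ref{lem.radical} and the remarks after
the definition of the wreath product. The inequality $3 \cdot 2/(p+1) \leq 1$
holds if and only if $p \geq 5$, so the first item is Theorem~\ref{thm.main}.

The image in $\F_2$ of a cocompact amenable subgroup of $G_p$ would be amenable
and of finite index, which is impossible. The rest of the second item is
Proposition~\ref{prop.cstar}.

For the third item, let $B \subset S$ be a Borel subgroup. Both $U$ and $V$ are
transitive on the boundary $S/B$ of the Bruhat--Tits tree, so that $S = UB =
VB$. The elements of $N$ with all coordinates in $B$ form a closed, solvable,
$\Aut(T)$-invariant subgroup $N_B$, and $N = K_o N_B$. Write $H = \Aut(T)$ and
let $H_\xi$ be the stabilizer of an end of $T$. It is amenable and $H = H_o
H_\xi$. Then $N_B \rtimes H_\xi$ is amenable and $\tilde{G}_p = K_o H_o \, (N_B
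\rtimes H_\xi)$.
\end{proof}

\begin{example}
Every countable group $\Lambda$ is a quotient of a unimodular l.c.\ group with
trivial amenable radical and type I regular representation. Indeed, choose a
subgroup $\Gamma \subset \F_2$ that maps onto $\Lambda$, and take the open
subgroup $N \rtimes \Gamma$ of $G_5$. Lemma~\ref{lem.radical} applies to it,
and so does Proposition~\ref{prop.typeI}, whose hypothesis does not involve
$H$. When $\Lambda$ is finitely generated, we can take $\Gamma$ of finite
index, and then $N \rtimes \Gamma$ is compactly generated.
\end{example}

\begin{example}
The amenability of $L(N \rtimes H)$ is not determined by the groups $N$ and
$H$. For $p = 3$, the triple $(S,U,V)$ has ratio $1/2$, while its square $(S^2,
U^2, V^2)$ is a spherical triple of ratio $1/4$. Over the Cayley tree of
$\F_2$, they give isomorphic groups $N$: each is a restricted product of copies
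of $S$, with infinitely many factors $U$ and infinitely many factors $V$. Of
the two resulting groups $N \rtimes \F_2$, the first has a non-amenable von
Neumann algebra and the second has one of type I.
\end{example}

\begin{example}
Let a discrete group $\Gamma$ act faithfully, properly and cocompactly on a
CAT(0) cube complex. The vertices and half-spaces form a space with walls, and
$d$ is the graph distance. If the vertex degrees are at most $k$, the series in
Proposition~\ref{prop.typeI} converges for $\eta < 1/k$. For every prime $p
\geq 2k$, the wreath product $N \rtimes \Gamma$ is thus compactly generated,
with trivial amenable radical and type I regular representation. This covers
surface groups and right-angled Artin groups.
\end{example}

\section{Concluding remarks} \label{sec.remarks}

\subsection{An amenable factor}

The von Neumann algebra of a non-trivial discrete group with trivial amenable
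radical is a non-amenable factor. The same holds for the non-discrete
\cst-simple groups of Suzuki \cite{Suz}. One might therefore hope that
amenability of $L(G)$, in the absence of an amenable radical, at least forces
$L(G)$ to have a non-trivial center. This fails as well.

Let $S = \PGL_2(\Q_p)$. Choose compact open subgroups $K_1 \supset K_2 \supset
\cdots$ that form a basis of neighborhoods of $1$ and satisfy
\begin{equation} \label{eq.diverge}
\sum_j \mu(K_j) = \infty \; .
\end{equation}
It suffices to repeat each congruence subgroup often enough. Let $N$ be the
restricted product relative to $(K_j)_{j \geq 1}$, and let $\Sym_\infty$ be the
discrete group of finitely supported permutations of $\{1,2,\ldots\}$.

\begin{proposition}
The group $G = N \rtimes \Sym_\infty$ is unimodular, its amenable radical is
trivial, and $L(G)$ is the hyperfinite II$_\infty$ factor.
\end{proposition}
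\begin{proof}
Automorphisms of finite order preserve the Haar measure, so $G$ is unimodular.
Its amenable radical is trivial by Lemma~\ref{lem.radical}. Put
$$G_n = (S^n \rtimes \Sym_n) \times \prod_{j > n} K_j \qquad\text{and}\qquad
L_n = (K_n)^n \times \prod_{j > n} K_j \; .$$
The open subgroups $G_n$ increase to $G$, and each $L(G_n)$ is of type I by
(F2). Hence $L(G)$ is amenable. The compact open subgroups $L_n$ decrease to
$\{1\}$, so that the projections $f_n = e_{L_n}$ increase to $1$.

Let $a \in \cZ(L(G))$ and let $\tau$ be the Plancherel trace of $G$. We claim
that
\begin{equation} \label{eq.claim}
\tau(a \, f_n \la(g) f_n) = 0 \qquad\text{for all}\quad g \in G_n \setminus
L_n \; .
\end{equation}
We may assume that $g = (s,\rho) \in S^n \rtimes \Sym_n$ and that $\tau(f_n) =
1$. Write $y = f_n \la(g) f_n$. If $\rho \neq 1$, choose $i \leq n$ with
$\rho(i) \neq i$. Otherwise, choose $i \leq n$ with $s_i \notin K_n$.

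For $j > n$, let $L_{n,j}$ be obtained from $L_n$ by enlarging the $j$-th
factor to $K_n$, and put $r_j = e_{L_{n,j}} \leq f_n$. Then $\tau(r_j) = c_j$,
where $c_j = \mu(K_j)/\mu(K_n)$, and $\tau(r_j r_{j'}) = c_j c_{j'}$ for $j \neq
j'$. Fix $J > n$, let all sums run over $n < j \leq J$, and write $t = \sum_j
c_j$. Then
\begin{equation} \label{eq.variance}
\Bigl\| \, t f_n - \sum_j r_j \Bigr\|_2^2 = \sum_j c_j (1 - c_j) \leq t \; .
\end{equation}

Let $\sigma_j$ be the transposition of $i$ and $j$, and put $y_j =
\la(\sigma_j) \, y r_j \, \la(\sigma_j)$. Both $y$ and $\la(\sigma_j)$ commute
with $r_j$. So $y_j$ is a contraction in $r_j L(G) r_j$, and $\|y_j\|_2^2 \leq
c_j$. The element $y_j$ is the convolution by a function supported in $\sigma_j
L_{n,j} \, g \, L_{n,j} \sigma_j$, and these sets are pairwise disjoint.
Indeed, take an element of the $j$-th set. If $\rho \neq 1$, then $j$ is the
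only index greater than $n$ that its permutation part moves. If $\rho = 1$,
then $j$ is the only index greater than $n$ at which its coordinate lies
outside $K_n$. The $y_j$ are therefore orthogonal, and $\| \sum_j y_j \|_2^2
\leq t$.

Since $a$ is central, $\tau(a y r_j) = \tau(a y_j)$. From \eqref{eq.variance}
and the Cauchy--Schwarz inequality in $f_n L(G) f_n$, we get
$$t \, |\tau(ay)| \leq \Bigl| \tau\Bigl( a y \bigl( t f_n - \sum_j r_j \bigr)
\Bigr) \Bigr| + \Bigl| \tau\Bigl( a \sum_j y_j \Bigr) \Bigr|
\leq 2 \, \|a\| \sqrt{t} \; .$$
By \eqref{eq.diverge}, $t$ tends to infinity with $J$. This proves
\eqref{eq.claim}.

Now take any $g \in G \setminus L_n$ and choose $m \geq n$ with $g \in G_m$.
The element $f_n \la(g) f_n$ is an average of elements $f_m \la(g') f_m$ with
$g' \in L_n g L_n \subset G_m \setminus L_m$. So \eqref{eq.claim} holds for all
$g \notin L_n$, which means that $a f_n$ is a scalar multiple of $f_n$. As $f_n$
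increases to $1$, the element $a$ is scalar.

Thus $L(G)$ is an amenable factor. Its trace is infinite, since $G$ is not
discrete. The finite corner $f_1 L(G) f_1$ is infinite dimensional, since $L_1$
has infinitely many double cosets. So $L(G)$ is of type II$_\infty$, and it is
hyperfinite by \cite{Con}.
\end{proof}

\subsection{Remaining questions}

All our groups contain a restricted product of type I groups as a normal
subgroup, and the proofs depend on it. They do not decide whether a compactly
generated, topologically simple group with an amenable von Neumann algebra must
be of type I. Nor do we know whether a non-trivial l.c.\ group can have both a
simple reduced \cst-algebra and an amenable von Neumann algebra.

\end{document}
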